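\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\renewcommand{\O}{\mathcal O}
\newcommand{\g}{\mathbf g}
\newcommand{\p}{\mathbf p}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\rk}{\operatorname{rk}}

\title[Universal coefficients in finite mutation-type]{Universal geometric coefficients\\ in finite mutation-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

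\begin{document}

\begin{abstract}
We determine which exchange matrices admit a positive basis, in the sense of mutation-linear algebra, over the integers or the rationals.
They are the matrices of finite mutation-type with no wild $2\times2$ component.
It follows that universal geometric cluster algebras over the integers exist throughout finite mutation-type.
We also prove the Null Tangle Property for every marked surface whose exchange matrices are nonzero.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fomin and Zelevinsky showed that every exchange matrix of finite type has a cluster algebra from which all others arise by specializing coefficients \cite[Section~12]{ca4}.
Reading~\cite{universal} posed the corresponding problem for an arbitrary exchange matrix $B$ and an underlying ring $R$, and showed that it amounts to finding a basis for a ``mutation-linear structure'' $R^B$.
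Over a field, Zorn's Lemma provides a basis.
Over~$\Z$, bases have been found one family at a time: in rank~$2$ and finite type~\cite{universal}, for the surfaces of polynomial growth~\cite{unisurface}, for the once-punctured torus~\cite{unitorus}, for the four-punctured sphere~\cite{unisphere}, and for some orbifolds~\cite{Viel}.
The most recent cases are affine type, due to Reading and Stella \cite[Theorem~4.1]{RS}, and the torus with one boundary component and one marked point, due to Copher~\cite{Copher}.
Except in wild rank~$2$, these bases are \emph{positive}, meaning that every vector has nonnegative coordinates in them.

In this paper, we settle the existence of positive bases over $\Z$ and $\Q$.
We prove that a positive basis exists if and only if $|b_{ij}b_{ji}|\le4$ throughout the mutation class of $B$ (Theorem~\ref{main}).
This covers all marked surfaces and orbifolds and all of the exceptional classes of finite mutation-type.
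For surfaces, it answers Reading's questions~\cite{unisurface} about the Null Tangle Property and the Curve Separation Property (Corollary~\ref{null tangle}).
Along the way, we show that the $\g$-vector fan of type $X_6$ is dense, a case left open in~\cite{YurAcyclic}.

There is only one candidate for a positive basis, and the difficulty is to prove that it is independent.
A familiar strategy \cite[Section~4]{universal} is to find a seed in which one vector of a putative relation has a positive coordinate where no other vector does.
We find such seeds, without using any classification, by following a straight line in the direction of a row of~$B$.
A volume argument shows that a generic such line passes through only finitely many cones in finite time.
The same lines let us pass from a submatrix of $B$ to $B$ itself.
The classification of Felikson, Shapiro, and Tumarkin is used for two purposes: to quote density results for $\g$-vector fans, and to check that these two arguments account for all but at most one of the candidate vectors.

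Several ingredients have close relatives in the literature.
The extreme values of the function $\Phi$ of Section~\ref{line sec} are tropical $F$-polynomials, as in Cao's $F$-invariant~\cite{Cao}.
The function $\nu$ of Section~\ref{isolate sec} is modeled on the tropicalized potentials of~\cite{GHKK}.
The reduction of slopes in Section~\ref{summand sec} goes back to Lenzing and Meltzer~\cite{LM}, and was brought to cluster algebras in~\cite{BKL,BG}.
The three-step mutation in Section~\ref{X sec} is of the kind used in \cite{KG} and \cite[Proposition~3.2]{RS}, and our use of it was guided by the link between $X_7$ and the surface of genus two~\cite{CS}.

Two questions are not answered here.
We do not construct bases over $\R$ when the mutation fan has irrational rays, and we do not decide whether non-positive bases over $\Z$ exist in infinite mutation-type.

We now set up notation, state the theorem, and develop the two tools.
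We then go through the classification and finish with the proof of the theorem.

\section{Indecomposable points in mutation-linear algebra}\label{def sec}
Let $B=[b_{ij}]$ be an $n\times n$ exchange matrix, and fix positive integers $d_i$ with $d_ib_{ij}=-d_jb_{ji}$.
Attach matrices $B^t$ to the vertices of the labeled $n$-regular tree~$\T$ by mutation, starting with $B^{t_0}=B$.
We call $B$ \newword{tame} if $|b^t_{ij}b^t_{ji}|\le4$ for all $t$, $i$, and~$j$.
A tame matrix is of finite mutation-type, and a connected matrix of finite mutation-type with $n\ge3$ is tame~\cite{FST2}.

Write $[a]_+=\max(a,0)$.
A \newword{point} is a family $u=(u^t)_{t\in\T}$ of vectors in $\R^n$ that are related by the mutation maps of~\cite{universal}.
That is, if $t$ and $t'$ are joined by an edge labeled $k$, then
\begin{equation}\label{mut}
u^{t'}_k=-u^t_k,\qquad u^{t'}_j=u^t_j+[b^t_{kj}]_+[u^t_k]_+-[-b^t_{kj}]_+[-u^t_k]_+\quad(j\ne k).
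\end{equation}
We identify a point with $u^{t_0}$, and any vertex can serve as $t_0$.
Negation sends points for $B$ to points for $-B$.
Given $J\subseteq[n]$, let $\T_J(t)$ be the subtree reached from $t$ along edges labeled in $J$.
Restricting to this subtree and to the coordinates in $J$ sends $u$ to a point $\bar u$ for the principal submatrix $B^t_J$, called the \newword{projection} of~$u$.

Let $R$ be $\Z$ or a subfield of $\R$.
A finite expression $\sum c_iu_i$ with $c_i\in R$ is a \newword{coherent relation} if $\sum c_i[(u_i)^t_k]_+=\sum c_i[-(u_i)^t_k]_+=0$ for all $t$ and $k$.
A subset of $R^n$ is \newword{independent} if it supports no nontrivial coherent relation.
An independent set is a \newword{basis for $R^B$} if each $u\in R^n$ has a coherent relation $u-\sum c_iu_i$ with the $u_i$ in the set.
The basis is \newword{positive} if the $c_i$ are always nonnegative.
The bases for $R^B$ are exactly the coefficient rows of universal geometric cluster algebras over~$R$ \cite[Theorem~4.4]{universal}.

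Points $u$ and $w$ are \newword{compatible} if $u^t_kw^t_k\ge0$ for all $t$ and $k$.
In that case $(u^t+w^t)_t$ is a point, written $u+w$.
Compatibility is a closed condition, and every linear relation among pairwise compatible points is coherent.
A nonzero point~$w$ is a \newword{summand} of $u$ if $u=\epsilon w+u'$ with $\epsilon>0$ and $u'$ compatible with~$w$.
Each coordinate of a summand is zero or has the sign of that coordinate of $u$, so the summands of $u$ are pairwise compatible.
If $u-\sum c_iu_i$ is coherent, with $c_i>0$ and $u_i\neq0$, then each $u_i$ is a summand of~$u$.
A nonzero integer point is \newword{indecomposable} if it is not the sum of two compatible nonzero integer points.
Let $\I(B)$ be the set of indecomposable points.

\begin{theorem}\label{main}
For an exchange matrix $B$, the following are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item $B$ is tame.
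\item $\Z^B$ has a positive basis.
\item $\Q^B$ has a positive basis.
\end{enumerate}
When these conditions hold, $\I(B)$ is a positive basis for $\Z^B$ and for $\Q^B$, and it is independent over every $R$.
\end{theorem}

The first step holds for every $B$.

\begin{lemma}\label{candidate}
If $\I(B)$ is independent over $\Z$, then it is a positive basis for $\Z^B$ and $\Q^B$ and is independent over every $R$.
Conversely, a positive basis for $\Z^B$ equals $\I(B)$.
\end{lemma}
\begin{proof}
By induction on $\sum_k|u^{t_0}_k|$, every integer point $u$ is a sum of pairwise compatible indecomposable points.
Coherence is a system of linear equations with integer coefficients, so independence does not depend on~$R$.
This proves the first assertion.
A positive basis for $\Z^B$ writes each indecomposable point as a sum of compatible basis vectors, so it contains $\I(B)$.
Since $\I(B)$ spans, the two are equal.
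\end{proof}

The \newword{cluster cone} and \newword{anti-cluster cone} at $t$ are $C_t=\set{u:u^t\ge0}$ and $C^-_t=\set{u:u^t\le0}$.
The \newword{cluster point} $e_{t,v}$ is the point whose vector at $t$ is the $v$th unit vector, and the negative of that vector defines an \newword{anti-cluster point}.
Cluster points are the $\g$-vectors of cluster variables for $B^T$, and the points of $C_t$ are pairwise compatible.
(This is \cite[Theorem~8.7]{universal}, together with the sign-coherence proved in~\cite{GHKK}.)
Passing to $-B$, we see that the points of $C_t^-$ are also pairwise compatible.

\section{Straight lines in finite mutation-type}\label{line sec}
For points $u$ and $w$, define numbers $\Phi_t(u,w)$ by setting $\Phi_{t_0}=0$ and requiring, on each edge from $t$ to $t'$ labeled $k$, that
\[
(\Phi_{t'}-\Phi_t)(u,w)=d_k^{-1}\bigl([u^t_k]_+[-w^t_k]_+-[-u^t_k]_+[w^t_k]_+\bigr).
\]
Each $\Phi_t$ is continuous, antisymmetric, and positively homogeneous in each argument.
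The points $u$ and $w$ are compatible if and only if $\Phi_t(u,w)$ is independent of~$t$.

Suppose $v\notin J$.
The $v$th rows of the matrices $B^s$ for $s\in\T_J(t)$ restrict to a point $r$ for $B^t_J$, and \eqref{mut} gives
\begin{equation}\label{row}
u^s_v-u^t_v=d_v\,(\Phi_s-\Phi_t)(\bar u,r)\qquad\text{for }s\in\T_J(t),
\end{equation}
where $\Phi$ is computed for $B^t_J$.

\begin{lemma}\label{minimum}
If $u\in C_t$ or $w\in C^-_t$, then $\Phi_s(u,w)\ge\Phi_t(u,w)$ for all $s$.
If $w\in C^-_t$, then $(\Phi_s-\Phi_t)(u,w)$ is a convex function of $u^s$.
\end{lemma}
\begin{proof}
By continuity we can take $w$ rational.
After scaling $w$, we can enlarge $B$ to an exchange matrix with one new index $v$ whose row is $w$, and then \eqref{row} applies.
If $u\in C_t$, extend $u$ by $u^t_v=0$.
The extension is in a cluster cone with $e_{t,v}$, so $u^s_v\ge0$ for all $s\in\T_{[n]}(t)$.
This is the desired inequality.
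The case $w\in C^-_t$ follows, because $\Phi(u,w)$ for $B$ equals $\Phi(-w,-u)$ for $-B$.

The rule \eqref{mut} is the mutation of a $Y$-pattern in the semifield $(\R,+,\min)$.
By \cite[Proposition~3.13]{ca4}, $u^t_v$ is a linear function of $u^s$ plus $\sum_ib^t_{iv}F_i(u^s)$, where the $F_i$ are $F$-polynomials evaluated in this semifield.
Since $F$-polynomials have positive coefficients~\cite{GHKK}, each $F_i$ is a minimum of linear functions.
If $w\in C^-_t$, then every $b^t_{iv}$ is nonnegative, so $u^t_v$ is concave.
\end{proof}

The next lemma is the main use of mutation-finiteness.

\begin{lemma}\label{line}
Suppose $B$ is of finite mutation-type and $r$ is a rational point whose vectors $r^t$ are bounded.
There exist $x\in\R^n$, a finite or infinite path $t_0,t_1,\ldots$ with edge labels $k_1,k_2,\ldots$, and times $0=\theta_0<\theta_1<\cdots$ without accumulation point, such that the points $w(\theta)$ defined by $w(\theta)^{t_0}=x+\theta r^{t_0}$ have the following properties.
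\begin{enumerate}[label=\bf\arabic*.]
\item $r^{t_{i-1}}_{k_i}>0$, and $w(\theta)^{t_{i-1}}_{k_i}=(\theta-\theta_i)\,r^{t_{i-1}}_{k_i}$ for all $\theta\ge\theta_i$.
\item $w(\theta)\in C^-_{t(\theta)}$, where $t(\theta)=t_i$ for the largest $i$ with $\theta_i\le\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in(-1,0)^n$, consider the following motion.
Start at $t_0$ with the vector~$x$.
While at a vertex $t$, move the vector with velocity $r^t$.
When a coordinate $k$ reaches zero, which requires $r^t_k>0$, step along the edge labeled $k$ and keep the same vector.
That coordinate then decreases again, because $r_k$ has changed sign.
Let $x_i$ be the vector at the time $\theta_i$ of the $i$th step, and let $x_0=x$.
Call $x$ good if two coordinates never vanish at once and only finitely many steps occur in any bounded time.

Mutation at $k$ is linear on the half-space where the $k$th coordinate is nonnegative, and it fixes the bounding hyperplane pointwise.
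By induction on $i$, we obtain $w(\theta)^{t_i}=x_i+(\theta-\theta_i)r^{t_i}$ for all $\theta\ge\theta_i$.
Both properties follow if $x$ is good.

We show that almost every $x$ is good.
Fix a time $\Theta$.
Let $A_i$ be the set of $x$ for which an $i$th step occurs by time $\Theta$, with only one coordinate vanishing at each earlier step.
For $x\in A_i$, let $\psi_i(x)$ consist of the discrete data $(B^{t_{i-1}},r^{t_{i-1}},k_i)$, the time $\theta_i$, and the $n-1$ coordinates of $x_i$ other than the $k_i$th.
The discrete data take finitely many values and the speeds are bounded.
Thus all of the maps $\psi_i$ take values in one set of finite $n$-dimensional volume.

The set $A_i$ is a finite union of polyhedral pieces on which $k_1,\ldots,k_i$ are constant.
On each piece, $x_i=Lx+\theta_ir^{t_{i-1}}$ for a linear map $L$ of determinant $\pm1$.
Therefore $\psi_i$ is affine there, with Jacobian $\pm1/r^{t_{i-1}}_{k_i}$, which is bounded away from zero uniformly in $i$.
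In particular, the $x$ for which two coordinates vanish at the $i$th step form a null set, and we discard them.
The motion can now be run backward from $\psi_i(x)$, so $\psi_i(x)$ determines both $i$ and $x$.
Thus the $\psi_i$ are injective with disjoint images, and the volumes of the $A_i$ have a finite sum.
It follows that $\bigcap_iA_i$ is null.
Now let $\Theta$ run through the positive integers.
\end{proof}

\begin{lemma}\label{cofinal}
In the situation of Lemma~\ref{line}, for every point $u$, the sequence $\Phi_{t_i}(u,r)$ weakly decreases to $\inf_{s\in\T}\Phi_s(u,r)$.
This infimum is a concave function of $u^{t_0}$, with values in $[-\infty,0]$.
\end{lemma}
\begin{proof}
The decrease at the $i$th step is $\Delta_i=d_{k_i}^{-1}[-u^{t_{i-1}}_{k_i}]_+r^{t_{i-1}}_{k_i}\ge0$.
By Lemma~\ref{line},
\[
\Phi_{t(\theta)}\bigl(u,w(\theta)/\theta\bigr)=-\sum_{\theta_i\le\theta}(1-\theta_i/\theta)\,\Delta_i,
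\]
and this tends to $-\sum_i\Delta_i$ as $\theta\to\infty$.
By Lemma~\ref{minimum}, the left side is concave in $u^{t_0}$ and is at most $\Phi_s(u,w(\theta)/\theta)$ for every $s$.
The latter tends to $\Phi_s(u,r)$.
\end{proof}

\section{Isolating indecomposable points in tame type}\label{isolate sec}
Throughout this section, $B$ is connected and tame.
An indecomposable point is \newword{isolated} if it has coefficient zero in every coherent relation on $\I(B)$.

The \newword{diagram} of an exchange matrix records the signs of the $b_{ij}$ and the products $b_{ij}b_{ji}$.
Two connected matrices with the same diagram are conjugate by a positive rational diagonal matrix, and multiplication by that matrix identifies their points.
This \newword{rescaling} preserves rationality, summands, and cluster cones.

\begin{proposition}\label{dense}
If $J=[n]\setminus\set v$, then the union of the cluster cones of $B^t_J$ is dense.
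\end{proposition}
\begin{proof}
The $v$th row restricts to a nonzero vector with finite mutation orbit on each component of $B^t_J$.
Felikson and Tumarkin show that such a vector exists only in finite type, in affine type, for surfaces and orbifolds with nonempty boundary, and in type $X_6$ \cite[Section~1]{FeTu}.
(The correction in \cite[Remark~5.2]{RS} does not affect this list.)
The $\g$-vector fan is complete in finite type and is dense in affine type \cite[Corollary~1.3]{afframe} and for surfaces and orbifolds with boundary \cite{YurSurf,YurOrb}.
Type $X_6$ is Proposition~\ref{X6} below.
The proof there uses the present section only for $B$ of type $X_6$, where $B^t_J$ has rank $5$, so the argument is not circular.
\end{proof}

For $t\in\T$ and $v\in[n]$, with $J=[n]\setminus\set v$, define
\[\nu_{t,v}(u)=\inf\set{u^s_v:s\in\T_J(t)}.\]

\begin{proposition}\label{real}
The function $\nu_{t,v}$ is finite and continuous.
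The point $e_{t,v}$ is a summand of $u$ if and only if $\nu_{t,v}(u)>0$, and in that case $u$ is in the closure of the union of the cluster cones.
An indecomposable point having $e_{t,v}$ as a summand equals $e_{t,v}$ and is isolated.
\end{proposition}
\begin{proof}
Write $\nu=\nu_{t,v}$ and $e=e_{t,v}$.
By \eqref{row} and Lemma~\ref{cofinal}, applied to $B^t_J$ and the $v$th row, $\nu$ is a concave function of $u^t$.
By Lemma~\ref{minimum}, it is finite whenever $\bar u$ is in a cluster cone, and such $u$ are dense by Proposition~\ref{dense}.
A concave function that is finite on a dense set is finite and continuous everywhere.

Adding a constant to $u^t_v$ adds the same constant to $\nu(u)$.
Thus every $u$ with $\nu(u)\ge0$ is a limit of points $u'$ with $\nu(u')>0$ and with $\bar u'$ in the cluster cone at some $s\in\T_J(t)$.
Each such $u'$ lies in $C_s$, as does $e$.
Therefore $u$ is in the closure of the union of the cluster cones and is compatible with~$e$.
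It follows that if $\nu(u)\ge\epsilon>0$, then $u$ is the sum of $\epsilon e$ and a point compatible with $e$.
The converse is clear.

If $u$ is an integer point with $\nu(u)>0$, then we can take $\epsilon=1$.
So every indecomposable $u\ne e$ has $\nu(u)\le0$.
By Lemma~\ref{cofinal}, there is a path $t_0=t,t_1,\ldots$ in $\T_J(t)$, independent of $u$, along which the integers $u_v^{t_i}$ decrease to $\nu(u)$.
Given a coherent relation on $\I(B)$, choose $i$ so that $u_v^{t_i}\le0$ for each $u\ne e$ in its support.
The equation for $[\,\cdot\,]_+$ in that coordinate says that the coefficient of $e$ is zero.
\end{proof}

Applied to $-B$, Proposition~\ref{real} also isolates the anti-cluster points.
We turn to a third kind of point.
A nonzero rational point $c$ is \newword{confined} to $(t,J)$ if the vectors $c^s$ for $s\in\T_J(t)$ are bounded and vanish outside $J$.
It is \newword{properly confined} if this holds for some $(t,J)$ with $J\neq[n]$.

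\begin{lemma}\label{lift}
Suppose $c$ is confined to $(t,J)$.
If $\bar u$ is compatible with $\bar c$, then $u$ is compatible with $c$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{line} to $B^t_J$ and $\bar c$, with $t_0=t$, and extend $w(\theta)^t$ by zeros to obtain a point $w(\theta)$ for $B$.
At each step on the path from $t$ to $t(\theta)$, the coordinate of $c$ at the mutated index $k$ is positive.
Since $c$ remains zero outside $J$, we have $[b_{kj}]_+=0$ for $j\notin J$.
The $k$th coordinate of $w(\theta)$ is nonnegative, so $w(\theta)$ also remains zero outside $J$.
Thus $w(\theta)\in C^-_{t(\theta)}$.
The $k$th coordinate of $u$ is nonnegative as well, so $\Phi(u,w(\theta))$ is constant on the path.
By Lemma~\ref{minimum}, $\Phi_s(u,w(\theta))\ge\Phi_t(u,w(\theta))$ for all $s\in\T$.
Dividing by $\theta$ and letting $\theta\to\infty$ gives $\Phi_s(u,c)\ge\Phi_t(u,c)$.
The same argument for $-B$, $-u$, and $-c$ gives the opposite inequality.
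\end{proof}

\begin{proposition}\label{confined}
Suppose $c$ is confined to $(t,J)$ and $\I(B^t_J)$ is independent.
An indecomposable point $u$ having $c$ as a summand is confined to $(t,J)$ and is isolated.
\end{proposition}
\begin{proof}
By Lemma~\ref{candidate}, $\I(B^t_J)$ is a positive basis for $\Z^{B^t_J}$ and $\Q^{B^t_J}$.
Choose a basis vector $\bar y$ that appears in the expansion of $\bar c$.
For a rational point $w$, let $f(w)$ be the coefficient of $\bar y$ in $\bar w$.
Then $f$ vanishes on rational coherent relations, and $f(u)>0$.

Extend $\bar y^t$ by zeros to obtain an integer point $y$.
Since $\bar y$ is a summand of $\bar c$, it is bounded, and any mutation in $J$ that changed a coordinate of $y$ outside $J$ would change that coordinate of $c$.
So $y$ is confined to $(t,J)$.
Now let $w$ be indecomposable with $f(w)>0$, and define an integer point $w'$ by $(w')^t=w^t-y^t$.
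Then $\bar w'$ is compatible with $\bar y$, so $w'$ is compatible with $y$ by Lemma~\ref{lift}.
Thus $w=y$.
We conclude that $u=y$ and that $f$ vanishes on all other indecomposable points.
\end{proof}

A \newword{Kronecker pair} at $t$ is a set $J=\set{i,j}$ with $b^t_{ij}b^t_{ji}=-4$.
The bounded points for $B^t_J$ form a single ray, the \newword{imaginary ray}.
Extending a nonzero rational vector in this ray by zeros, we obtain a \newword{Kronecker point}~$c$.
The other rows of $B^t$ restrict to vectors in the imaginary ray because $B$ is tame, so \eqref{row} shows that $c$ is confined to $(t,J)$.
By Lemma~\ref{lift}, $c$ is a summand of every point that projects to a nonzero vector in the imaginary ray.

We say that $B$ has \newword{enough summands} if every nonzero rational point, outside of at most one ray, has a summand that is a cluster point, an anti-cluster point, or a properly confined point.
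This property is unchanged by mutation, rescaling, and negation of $B$.
The next two sections prove that it always holds.

\section{Summands in affine, orbifold, and doubly extended type}\label{summand sec}
By \cite{FST1,FST2,FST3}, every connected tame matrix is of one of the following kinds: finite or affine type; a matrix whose diagram comes from a triangulated surface or orbifold; one of seven doubly extended types; or type $X_6$ or $X_7$.

Call a point \newword{standard} if it lies in a cluster cone or if, for some Kronecker pair at some vertex, it projects to a nonzero vector in the imaginary ray.
A nonzero standard point has a cluster point or a Kronecker point as a summand.

\begin{proposition}\label{affine}
If $B$ is of finite or affine type, then every point is standard, and $B$ has enough summands.
\end{proposition}
\begin{proof}
In finite type, the cluster cones cover $\R^n$.
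In affine type, they cover everything except the relative interior of the imaginary wall \cite[Section~2]{RS}.
At a neighboring seed, that relative interior consists of the vectors whose two affine entries form a nonzero vector in the imaginary ray \cite[Propositions~3.3 and~3.6]{RS}.
Kronecker points are properly confined unless $n=2$, and then they form one ray.
\end{proof}

\begin{proposition}\label{orbifold}
If the diagram of $B$ comes from a surface or orbifold, then $B$ has enough summands.
\end{proposition}
\begin{proof}
After rescaling, $B$ has the following model~\cite{FST3}.
There is a marked surface $(S,M)$ with a set $O$ of punctures, which replace the orbifold points.
We use the tagged triangulations in which each point of $O$ meets only two arcs, differing only in their tags at that point.
Each such pair is a single index of $B$, and its two arcs are flipped together.
All of these triangulations are reached by mutation, unless $S$ is closed and $M\setminus O$ is a single puncture.
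In that case, those tagged plain at this puncture are reached.
The points for $B$ are the points for $(S,M)$ that have equal coordinates on each pair.

Shear coordinates identify the rational points for $(S,M)$ with laminations having positive rational weights \cite[Theorems~13.5 and~13.6]{FT}.
Reversing the spirals at a point of $O$ exchanges the two coordinates of its pair.
Thus the rational points for $B$ are the laminations with no spirals into $O$.
Each curve $\lambda$ of such a lamination is a summand of it.

Suppose $\lambda$ is not closed.
Then it is the elementary lamination of a tagged arc, or it runs around a once-punctured monogon and is the sum of the elementary laminations of the two tagged arcs inside.
The same is true for negative elementary laminations, whose ends are shifted in the opposite direction.
So $\lambda$ lies in a cluster cone or, for one direction of spirals in the closed once-punctured case, in an anti-cluster cone.

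Suppose $\lambda$ is closed.
Let $A$ be a maximal set of compatible ordinary arcs that have endpoints in $M\setminus O$ and are disjoint from $\lambda$.
(A loop around a single point of $O$ stands for the pair inside it.)
Complete $A$ to a triangulation $t$, and let $J$ index the added arcs.
Cut $S$ along $A$, and let $Y$ be the piece containing $\lambda$.
If a side of $\lambda$ can be joined in $Y\setminus\lambda$ to a point of $M\setminus O$, then there is a loop at that point parallel to $\lambda$.
By maximality, this loop is a boundary segment of $Y$.
Hence $\lambda$ separates $Y$, and each side is either free of points of $M\setminus O$ or is an annulus with one marked point on its far boundary.
Every arc in $Y$ therefore crosses $\lambda$ at most twice, so $\lambda$ is confined to $(t,J)$.

If $A\ne\emptyset$, then $\lambda$ is properly confined.
If $A=\emptyset$, then $Y=S$, and either $S$ is an annulus with core $\lambda$ or $\lambda$ is parallel to the only boundary component of $S$.
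At most one curve has this property.
\end{proof}

The doubly extended diagrams can be described as follows \cite{FST2,KG}.
Given $\p=(p_1,\ldots,p_l)$, let $Q_\p$ be the quiver with a double arrow $a\Rightarrow a'$ and, for each $i$, a directed path on $p_i-1$ vertices (a \newword{tail}) whose first vertex $j$ has arrows $a'\to j\to a$.
Let $G$ be a cyclic group permuting tails of equal length, as in the following table.
\[
\begin{array}{c|c|c}
|G|=1&|G|=2&|G|=3\\\hline
(3,3,3),\ (4,4,2),\ (6,3,2)&(3,3,3),\ (4,4,2)&(3,3,3),\ (2,2,2,2)
\end{array}
\]
Up to mutation and rescaling, $Q_\p$ is an unfolding of $B$.
The indices of $B$ are the $G$-orbits, mutation acts on a whole orbit, and the points for $B$ are the $G$-invariant points for $Q_\p$.
Deleting $a$, or the orbit of the last vertex of a tail, leaves a matrix of affine type.

Let $\X$ be a complex weighted projective line with weights $\p$, with exceptional points placed so that $G$ acts on $\X$.
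(When $l=4$, use $\infty$ and the cube roots of unity.)
Let $\C$ be its cluster category, with translation $\tau$.
We call two objects \newword{orthogonal} if $\operatorname{Ext}^1_\C$ between them vanishes.
We quote three groups of facts.
\begin{enumerate}[label=(\alph*)]
\item
The indecomposable objects of $\C$ are the indecomposable coherent sheaves.
Those of a given slope $\deg/\rk\in\Q\cup\set\infty$ form pairwise orthogonal tubes, all homogeneous except for $l$ exceptional ones.
A rigid object in a tube is orthogonal to its top in that tube.
The sheaf $\O$ is at the mouth of an exceptional tube of slope~$0$.
The tubular mutation along the $\tau$-orbit of $\O$ is an autoequivalence $\rho$ with $\rho\O=\tau^{-1}\O$ that sends $(\rk,\deg)$ to $\pm(\rk-\deg,\deg)$.
See \cite{BKL,LM,Meltzer}.
\item
Let $S_i$ be the simple quotient of $\O$ at the $i$th exceptional point.
The sheaves $\O$ and $\O(\vec c\,)$, with the quotients of $\O$ of lengths $1,\ldots,p_i-1$ at the $i$th exceptional point for each $i$, form a cluster-tilting object with quiver $Q_\p$.
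Here $\O$ is the vertex $a$, and $S_i$ is the last vertex of the $i$th tail.
Mutation of cluster-tilting objects induces mutation of quivers \cite{BKL,GG}.
The indices of a rigid object with respect to the mutated objects form a point for $Q_\p$ (after reversing all arrows, if the sign convention requires it).
A rigid object is determined by its index, and the indices of the summands of any cluster-tilting object are a basis~\cite{DK}.
\item
Given an integer point $u$ for $Q_\p$, let $X$ be the cone of a very general map between the two objects prescribed by the negative and positive parts of $u^{t_0}$.
The indices of $X$ are the vectors of $u$ \cite[Theorem~1.3 and its proof]{Plamondon}.
The indecomposable summands of $X$ are again cones of very general maps, and their indices are determined by $u$ (\cite[Theorem~4.4]{DF} and \cite[Theorem~2.7]{Plamondon}).
\end{enumerate}
Each summand in (c) is rigid or lies in a homogeneous tube.
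Indeed, if it is not rigid, then no orbit of maps is dense, so a very general map avoids the countably many objects in exceptional tubes.

\begin{proposition}\label{tubular}
If $B$ is of doubly extended type, then $B$ has enough summands.
\end{proposition}
\begin{proof}
Mutating the object in (b) at orbits gives $G$-invariant cluster-tilting objects $T^t$ for $t\in\T$, which we call reachable.
Suppose the indices of an object $X$ form a point $u$ for $B$, and $X$ is orthogonal to the summands of $T^t$ indexed by $v$.
We claim that $\nu_{t,v}(u)\ge0$.
For $s\in\T_{[n]\setminus\set v}(t)$, take a minimal triangle $T_1\to T_0\to X\to T_1[1]$ with $T_0,T_1\in\operatorname{add}T^s$.
If one of those summands occurred in $T_1$, then by orthogonality the projection onto it would factor through $T_0$, contradicting minimality.
So $u^s_v\ge0$, as claimed.

Next, let $T'$ be a $G$-invariant cluster-tilting object that shares a summand with some $T^t$, say in the orbit $v$.
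The invariant positive combinations of the indices of the summands of $T'$ form a nonempty open cone of points for $B$, on which $\nu_{t,v}\ge0$.
By Proposition~\ref{dense}, this open cone contains an integer point of some $C_s$.
By (b), $T'=T^s$, so $T'$ is reachable.

Consider an autoequivalence that commutes with $G$ on isomorphism classes and sends some summand of a reachable object to a summand of a reachable object.
By the previous paragraph it permutes the reachable objects, so it acts on points and preserves the set of standard points.
Let $\Gamma$ be the group generated by such autoequivalences.

Twists by $G$-invariant line bundles are in $\Gamma$.
They are generated by the twists by $\vec c$ and by the sums of the $\vec x_i$ over an orbit of tails.
Each of these fixes some $S_i$, except for $\vec x_1+\vec x_2+\vec x_3$ when $\p=(3,3,3)$ and $|G|=3$.
The inverse of that twist sends $S_i$ to $\tau S_i$, which appears when $T^{t_0}$ is mutated at the orbit of $S_i$.
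In particular $\tau\in\Gamma$, and therefore $\rho\in\Gamma$.
In each of the seven cases, some invariant twist adds $d\cdot\rk$ to the degree, with $d\in\set{1,2,3}$.
If $0<|\deg|<2|\rk|$, then $\rho^{\pm1}$ reduces $|\rk|$.
If $|\deg|\ge2|\rk|>0$, then that twist or its inverse reduces $|\deg|$.
Thus $\Gamma$ moves every slope to $0$ or $\infty$.

Now let $u$ be a nonzero integer point for $B$, and take $X=\bigoplus X_i$ as in (c).
The points $u_i$ given by the $X_i$ sum to $u$ at every vertex.
Since no mutation of $Q_\p$ has a zero row, this relation is coherent \cite[Proposition~4.11]{universal}.
The group $G$ permutes the $u_i$, so the indices of $Y=\bigoplus_{g\in G}gX_1$ form a summand $y$ of $u$.
It is enough to show that $y$ is standard.

Acting by $\Gamma$, we can assume that $X_1$ has slope $0$ or $\infty$.
In the first case, let $E=\O$.
In the second, let $E=S_i$, choosing $i$ so that $X_1$ is in the tube of $S_i$ if it is in any exceptional tube.
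If $X_1$ is in the tube of $E$, then it is rigid, and after applying a power of $\tau$ its top is $E$.
An element of $G$ that preserves the tube of $E$ fixes every object in it.
By (a), $Y$ is orthogonal to the orbit $v$ of $E$ in all cases, so $\nu_{t_0,v}(y)\ge0$.
Deleting $v$ leaves a matrix of affine type, so $\bar y$ is standard by Proposition~\ref{affine}.
Since $\nu_{t_0,v}(y)\ge0$, so is $y$.
\end{proof}

\section{Summands in types \texorpdfstring{$X_6$ and $X_7$}{X6 and X7}}\label{X sec}
Let $\Omega$ be the closure of the union of the cluster cones, and let $W$ be the set of points having a cluster point as a summand.

\begin{lemma}\label{boundary}
Suppose $B$ is connected and tame.
Then $W$ is an open subset of $\R^n$ contained in $\Omega$.
If $u\in\Omega\setminus W$ is the limit of points $u_N\in C_{t_N}$, then $u_N^{t_N}\to0$.
\end{lemma}
\begin{proof}
The first assertion is part of Proposition~\ref{real}.
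Suppose that infinitely many $u_N$ contain some cluster point with coefficient at least $\epsilon>0$.
By sign-coherence, these cluster points are bounded, so along a subsequence they all equal one point $e_{t,v}$.
Then $\nu_{t,v}(u_N)\ge\epsilon$ along that subsequence, so $u\in W$.
\end{proof}

We write $i\to j$ when $b_{ij}>0$.
The quiver $X_7$ has a center $o$ and three \newword{petals} $o\to a_i\Rightarrow a_i'\to o$.
A vertex of $\T$ with this quiver is a \newword{flower}.
At a flower, we write $p$ for the coordinate of $u$ at the center and $(\alpha_i,\beta_i)$ for its coordinates at $(a_i,a_i')$.
The mutation class contains just one other quiver~\cite{DO}, obtained by mutating at $o$, and its kernel is spanned by $(1,\ldots,1)$.
One checks from \eqref{mut} that there is a well-defined function $\kappa$ on points, equal to the sum of the coordinates at that quiver and to
\[\kappa(u)=2p+\textstyle\sum_i(\alpha_i+\beta_i)\]
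at every flower.

We use two moves between flowers.
The \newword{twist} of a petal is mutation at $a_i$, which exchanges the roles of $a_i$ and $a_i'$.
It replaces $(\alpha_i,\beta_i)$ by $(\beta_i+2[\alpha_i]_+,-\alpha_i)$, leaves the other petals alone, and preserves the \newword{width}
\[m_i=\max\bigl(|\alpha_i+\beta_i|,\,\beta_i-\alpha_i\bigr).\]
If $m_i=0$, then $(\alpha_i,\beta_i)$ is in the imaginary ray, so it is zero unless $u$ has a Kronecker summand.
If $m_i>0$, then twists and their inverses can make $\alpha_i$ and $\beta_i$ nonnegative.
Alternatively, they can achieve $(\alpha_i,\beta_i)=(-x_i,y_i)$ with $x_i,y_i\ge0$ and $x_i+y_i=m_i$, and with a prescribed one of $x_i$ and $y_i$ positive.

The \newword{exchange} is mutation at $o$, then $a_3$, then $a_3'$.
It produces a flower with center $a_3'$ and petals $(a_1',a_2)$, $(a_2',a_1)$, and $(o,a_3)$.
Suppose $\alpha_3,\beta_3\ge0$, and put $q=p+m_3$, $P=[p]_++[q]_+$, and $N=[-p]_++[-q]_+$.
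The three mutated coordinates are $p$, $\alpha_3+[p]_+$, and $q$, and the new petals have coordinates
\begin{gather*}
(\beta_1-N,\ \alpha_2+P),\qquad(\beta_2-N,\ \alpha_1+P),\\
(\alpha_3+[-p]_+-[-q]_+,\ -\alpha_3-[p]_++[q]_+).
\end{gather*}
The third width is again $m_3$.
Suppose further that $\kappa(u)=0$ and that the first two petals are $(-x_i,y_i)$ with $x_i,y_i\ge0$.
Let $\sigma=y_1+y_2-x_1-x_2$.
Then $P-N=-\sigma$ and $P+N=\max(|\sigma|,m_3)$, so the first two new widths are
\begin{equation}\label{widths}
m_1'=\max(|x_1-y_2|,\,m_3-x_2-y_1),\qquad m_2'=\max(|x_2-y_1|,\,m_3-x_1-y_2).
\end{equation}

The quiver $X_6$ is obtained by deleting $v=a_1$ from a flower $t$.
Let $J$ be the set of remaining indices.
The $v$th row of $B^t$ has $p=-1$, $\beta_1=2$, and all other coordinates zero.
The point $r$ that it defines is confined to $(t,J)$.

\begin{proposition}\label{X6}
In type $X_6$, the union of the cluster cones is dense, and there are enough summands.
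\end{proposition}
\begin{proof}
Here $\Omega$ and $W$ refer to $X_6$.
Let $\bar u\in\Omega\setminus W$ be the limit of points $\bar u_N\in C_{t_N}$, and lift $\bar u_N$ to a point $u_N$ for $X_7$ whose $v$th coordinate at $t_N$ is zero.
By Lemma~\ref{boundary}, $\kappa(u_N)\to0$.
Every quiver of type $X_6$ has a maximal green sequence~\cite{Mills}, so $C_{t_N}=C^-_{s_N}$ for some $s_N$ at bounded distance from $t_N$.
By Lemma~\ref{minimum} and \eqref{row}, the $v$th coordinate of $u_N$ on $\T_J(t)$ is smallest at $t_N$ and largest at $s_N$.
So it tends to zero uniformly.
Thus $\bar u$ has a lift $u$ with
\begin{equation}\label{flat}
\kappa(u)=0\quad\text{and}\quad u^s_v=0\text{ for all }s\in\T_J(t).
\end{equation}
At a flower with $v=a_1$, this forces $\alpha_1=0$ and, by mutating at $a_1'$, also $\beta_1\ge0$.
Hence $\Omega\setminus W$ lies in a closed half-hyperplane $H$ of $\R^6$.
The set $W\setminus H=\Omega\setminus H$ is nonempty, open, and closed in the connected set $\R^6\setminus H$.
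Therefore $\Omega=\R^6$.

Now let $\bar u$ be an integer point that has no cluster point or Kronecker point as a summand, with lift $u$ as in \eqref{flat}.
Among the flowers in $\T_J(t)$ with $v=a_1$, choose one minimizing $m_1=\beta_1$.
Suppose another width is positive, say $m_2$.
Twist the second and third petals so that $x_2>0$ and $\alpha_3,\beta_3\ge0$, and exchange.
The coordinates of the new petal $(a_2',v)$ sum to $x_2-m_1$, so by \eqref{flat} they are $(x_2-m_1,0)$, with $x_2-m_1\le0$.
Twisting this petal gives a flower in $\T_J(t)$ with $v=a_1$ and first width $m_1-x_2$, a contradiction.
So the second and third petals are zero, and $\bar u$ is in the ray spanned by~$\bar r$.
\end{proof}

\begin{proposition}\label{X7}
In type $X_7$, there are enough summands.
\end{proposition}
\begin{proof}
By Lemma~\ref{boundary}, $\kappa$ vanishes on $\Omega\setminus W$.
So $W$ meets the half-space $\kappa>0$ in a nonempty open and closed subset, and hence contains it.
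Passing to $-B$, we see that every point with $\kappa<0$ has an anti-cluster point as a summand.

Let $u$ be a nonzero integer point with $\kappa(u)=0$ and with no Kronecker summand.
Consider a flower minimizing $m_1+m_2+m_3$, labeled so that $m_1\ge m_2\ge m_3$.
Suppose $m_2>0$.
Twist so that $x_1>0$, $y_2>0$, and $\alpha_3,\beta_3\ge0$, and exchange.
Since $m_3<m_1+m_2$, \eqref{widths} gives $m_1'<x_1+y_2$ and $m_2'\le x_2+y_1$.
This contradicts minimality, so at every minimizing flower only one petal is nonzero.

Write that petal as $(-x_1,y_1)$.
By \eqref{widths}, the exchange produces widths $x_1$, $y_1$, and~$0$, and thus another minimizing flower.
So $x_1y_1=0$, and after a twist if necessary, $x_1=0$.
Since $\kappa(u)=0$, the point $u$ is a positive multiple of the row $r$ at this flower, and is therefore properly confined.
\end{proof}

\section{Universal geometric coefficients in finite mutation-type}\label{proof sec}
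We need one more proposition, which shows that the tameness hypothesis cannot be weakened.
Its proof uses the description of wild rank $2$ in \cite[Section~9]{universal}.
There, the maximal sets of pairwise compatible points are the cluster cones and one more two-dimensional cone $D$.
The cone $D$ is bounded by two irrational rays, which are limits of rays of cluster cones, and it meets the cluster cones only at the origin.
If $b_{12}>0$, then $D\setminus\set0$ lies in the open quadrant $u_1>0>u_2$, and the other three quadrants are cluster cones.

\begin{proposition}\label{wild}
If $B$ is not tame, then $\Q^B$ has no positive basis.
\end{proposition}
\begin{proof}
Suppose $b^t_{12}b^t_{21}\le-5$, and let $J=\set{1,2}$ and $F=\set{e_{t,j}:j\ge3}$.
List the vertices of the line $\T_J(t)$ as $s_i$ for $i\in\Z$, so that $C_{s_i}$ is spanned by $F$ and two further cluster points $y_{i-1}$ and $y_i$.
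Let $k$ and $\ell$ be their respective indices at $s_i$.
For any $s\in\T$, the recursion for $\g$-vectors \cite[Proposition~1.3]{NZ} reads
\begin{equation}\label{g rec}
y_{i-1}^s+y_{i+1}^s=[-\epsilon b^{s_i}_{k\ell}]_+\,y_i^s+\sum_{j\ge3}[-\epsilon b^{s_i}_{kj}]_+\,e_{t,j}^s.
\end{equation}
Here $\epsilon$ is the sign of the $k$th coordinate, at $s_i$, of an interior point of the cone $C_s$ for $B^T$.

The projection of the latter cone lies in a cluster cone of rank $2$, say at $t'\in\T_J(t)$.
(This is a case of the enough $\g$-pairs property~\cite{CaoLi}.
It also follows by induction on the distance from $t$ to $s$, because a common facet of adjacent cones has nonzero projection, so the projection cannot pass into $D$.)
The signs $\epsilon$ are then those of the rank-$2$ recursion based at $t'$.
Thus there is an isomorphism from $\R^n/\operatorname{span}F^s$ to $\R^2$ that sends $y_i^s$ to $\bar y_i^{t'}$ for all $i$.

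Take $s=t$.
For large $|i|$, the first coefficient in \eqref{g rec} is positive.
Also, each row $j\ge3$ restricts to a vector whose signs at $s_i$ weakly agree with those of $D$, so $b^{s_i}_{kj}b^{s_i}_{k\ell}\le0$ and the last sum vanishes.
Thus the $y_i^t$ for $i\gg0$ lie in a plane that projects isomorphically to $\R^2$, and likewise for $i\ll0$.
Their rays therefore converge to rays spanned by points $z_+$ and $z_-$, whose projections span the two boundary rays of~$D$.

We claim that the points of $F\cup\set{z_+,z_-}$ are pairwise compatible.
Fix a vertex $s$ and a coordinate.
If that coordinate is nonzero on some element of $F$, then by sign-coherence it has the same weak sign on all of $F$ and on every $y_i$.
Otherwise, it induces a linear functional on $\R^2$ that does not take both signs on any cluster cone.
Three quadrants are cluster cones, so this functional is a multiple of a coordinate.
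The vectors $\bar y_i^{t'}$ for large $|i|$ all lie in the remaining quadrant, so the functional has one sign on them.
The claim follows.

These points span an $n$-dimensional cone, on which all mutation maps are linear and injective.
An interior point $u$ of it has no zero coordinate at any vertex.
So the points compatible with $u$ form a closed convex cone $K$ of pairwise compatible points, with nonempty interior.
The projection of $K$ contains $D$ and is compatible with the interior point $\bar u$ of $D$, so it equals $D$.

Suppose $\Q^B$ has a positive basis.
Every rational point of $K$ is a nonnegative combination of basis vectors in $K$.
Linear relations in $K$ are coherent, so $K$ contains at most $n$ basis vectors.
Thus $K$ is spanned by finitely many rational vectors, and so is $D$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniref}]
\renewcommand{\qedsymbol}{}\vspace{-\baselineskip}
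\end{proof}
\makeatletter\def\@currentlabel{\ref{main}}\makeatother\label{uniref}
\noindent
Lemma~\ref{candidate} shows that (ii) implies (iii), and Proposition~\ref{wild} shows that (iii) implies~(i).
For the remaining assertions, by Lemma~\ref{candidate}, it is enough to show that $\I(B)$ is independent when $B$ is tame.
We argue by induction on $n$.
Each point is the compatible sum of its parts on the connected components of $B$, so we can assume that $B$ is connected.
By Propositions~\ref{affine}, \ref{orbifold}, \ref{tubular}, \ref{X6}, and~\ref{X7}, $B$ has enough summands.
Propositions~\ref{real} and~\ref{confined} and the induction hypothesis now show that every indecomposable point outside of one ray is isolated.
That ray contains at most one indecomposable point, and a single nonzero point supports no nontrivial relation.
\qed

\begin{corollary}\label{universal cor}
Every exchange matrix of finite mutation-type has a universal geometric cluster algebra over $\Z$.
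\end{corollary}
\begin{proof}
Each connected component is tame or of rank $2$.
Take the union of the bases given by Theorem~\ref{main} and by \cite[Section~9]{universal}.
\end{proof}

A marked surface has the \newword{Null Tangle Property}~\cite{unisurface} if no nontrivial integer combination of distinct allowable curves has zero shear coordinates in every tagged triangulation.
(For a closed once-punctured surface, only plain triangulations are used.)
The property fails for the quadrilateral and the once-punctured monogon and digon, whose exchange matrices are zero \cite[Section~1]{Copher}.

\begin{corollary}\label{null tangle}
Every other marked surface has the Null Tangle Property, and therefore the Curve Separation Property.
The shear coordinates of its allowable curves are universal geometric coefficients over $\Z$ and over $\Q$.
\end{corollary}
\begin{proof}
Distinct allowable curves give distinct points, and every integer point is a compatible sum of allowable curves \cite[Theorem~4.4]{unisurface}.
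The exchange matrices have no zero row, so a combination with zero shear coordinates in every triangulation is a coherent relation.
By Theorem~\ref{main} and \cite[Corollary~7.14]{unisurface}, it remains to check that each allowable curve $\lambda$ is indecomposable.

If $\lambda$ is not closed, then it is a cluster point or an anti-cluster point.
If $\lambda$ is closed, choose $(t,J)$ and $Y$ as in the proof of Proposition~\ref{orbifold}.
Since $\lambda$ is parallel to a boundary component of $Y$ with one marked point, its nonzero coordinates at $t$ are a single $1$, say at $k\in J$, and a single $-1$.
If $\lambda$ decomposed, then $e_{t,k}$ would be a summand, and so would be bounded on $\T_J(t)$.
But the arc $k$ crosses $\lambda$, so its elementary lamination has an infinite orbit under the Dehn twist about $\lambda$, and this twist is realized by flips in $J$.
\end{proof}

\begin{remark}\label{explicit}
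The proofs identify the basis in the exceptional cases as well.
In doubly extended type, it consists of the cluster points and the primitive Kronecker points.
In type $X_6$, it consists of these and the single point $\bar r$.
In type $X_7$, it consists of the cluster points, the anti-cluster points, the primitive Kronecker points, and the rows $r$ at all flowers.
In affine type, every real vector lies in a rational simplicial cone of the mutation fan, so $\I(B)$ spans positively over every $R$, and Theorem~\ref{main} recovers \cite[Theorem~4.1]{RS}.
\end{remark}

\end{document}
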